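\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Exact joint statistics of space and time exploration\\ of the true self-avoiding walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The duration of a random search and the territory that it covers are strongly correlated. In one dimension, their joint distribution is known for Markovian walks and for walks that remember only whether a site has been visited. For stronger memory, only a scaling ansatz with unknown profile and amplitude has been available. Here we solve the problem for the true self-avoiding walk with bond repulsion, which is superdiffusive and remembers every crossing of every bond. We show that the transfer matrix of its local times is diagonalized by continuous dual $q$-Hahn polynomials. This gives the law of the visited territory at every finite size, for any starting point and repulsion strength. We then prove the scaling form of the joint distribution, pointwise in both variables, with the Airy distribution as profile and an explicit amplitude. As applications, we obtain the first-passage tail with its exact prefactor and solve the conditional Rosenstock problem for this walk.
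\end{abstract}

\maketitle

Many searchers, such as motile cells, modify the medium that they cross and later respond to their own trail \cite{cells}. Two observables describe such a search: the first-passage time (FPT) $T$ to the target \cite{Redner}, and the number $S$ of distinct sites visited before the target is found.

Klinger, Barbier-Chebbah, Voituriez and B\'enichou \cite{KBVB} introduced their joint law $\sigma(s,n|s_0)=\mathbb P(S=s,T=n)$ for a $1d$ walk that starts at $s_0$ and stops at $0$. They computed it for several Markovian walks and for the self-attracting walk, which is a simple random walk inside the visited interval. For general processes, a scaling argument led them to
\begin{equation}\label{ansatz}
\sigma(s,n|s_0)\sim h(s_0)\,s^{-d_w(\theta+1)-1}\,\mathcal F(n/s^{d_w}),
\end{equation}
where $d_w$ is the walk dimension and $\theta$ the persistence exponent. The argument assumes a smooth cut-off function, and leaves $h$ and $\mathcal F$ undetermined.

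The standard example of a walk whose memory never saturates is the true self-avoiding walk (TSAW) \cite{APP}. For bond repulsion, T\'oth \cite{Toth} showed that its local times form a Markov chain in space and that $d_w=3/2$. Its limiting propagator was computed in \cite{DT}. Br\'emont {\it et al.}\ \cite{Bremont} obtained the continuum limit of its splitting probability, and inferred $\theta=1/3$ from a scaling relation; this approach was extended to several walkers in \cite{Pineau}. Nguyen \cite{Nguyen} proved the leading asymptotics of a ruin probability by comparison with a random walk. To our knowledge, there is no finite-size solution of this model and no determination of its joint law.

Here we provide both. They answer, for the TSAW, the two questions posed in \cite{KBVB}: how much territory a search of given duration has covered ($Q_1$), and how long a search of given territory has lasted ($Q_2$).

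{\it Summary of the results.} The walker starts at $s_0\ge1$ on a fresh lattice $\mathbb Z$. It jumps across an adjacent bond with probability proportional to $e^{-\beta L}$, where $L$ is the number of earlier crossings of that bond and $\beta>0$. The sites visited before $T$ are $1,\dots,S$, and $T$ has the parity of $s_0$. Put $q=e^{-\beta}$ and $Q=q^2$, and let $\vartheta_1,\dots,\vartheta_4$ be the Jacobi theta functions of nome $q$. We define
\begin{gather}
\gamma_k=\frac{q^{k^2}}{\vartheta_3(0)},\qquad v=\sum_{k\in\mathbb Z}k^2\gamma_k,\nonumber\\
\lambda(\varphi)=\sum_{k\in\mathbb Z}\gamma_ke^{ik\varphi}=\frac{\vartheta_3(\varphi/2)}{\vartheta_3(0)},\nonumber\\
\nu(\varphi)=\frac{\vartheta_3(0)\sin\varphi}{\pi}\,
\frac{\vartheta_2(\varphi/2)\,\vartheta_4(\varphi/2)}{\vartheta_1(\varphi/2)}.\label{nu}
\end{gather}
Throughout, $C$ and $c$ are positive constants that depend only on $\beta$ and $s_0$, and integrals over $\varphi$ run over $[0,\pi]$ unless stated otherwise.

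(i) For all $s\ge s_0\ge1$,
\begin{equation}\label{exact}
\mathbb P(S>s)=\int\lambda(\varphi)^{s-s_0}\,\Psi_{s_0}(\varphi)\,\nu(\varphi)\,{\rm d}\varphi ,
\end{equation}
with $\Psi_{s_0}$ given explicitly in Eq.~\eqref{Psi}.

(ii) As $s\to\infty$ at fixed $s_0$, uniformly over all $n$ with the parity of $s_0$,
\begin{equation}\label{main}
\sigma(s,n|s_0)=\frac{H(s_0)}{\sqrt{2\pi}\,v\,s^{3}}
\left[f\!\left(\frac{n}{2\sqrt v\,s^{3/2}}\right)+o(1)\right].
\end{equation}
Here $f$ is the Airy distribution, that is, the density of the area $\mathcal A$ under a standard Brownian excursion \cite{Janson}. The amplitude is $H(s_0)=\Psi_{s_0}(0)$. In particular,
\begin{equation}\label{H}
H(1)=\sum_{a\ge0}\frac1{1+q^{2a+1}}\prod_{i=0}^a\frac{q^{2i}}{1+q^{2i}},
\end{equation}
and $H(s_0)\sim\sqrt{2vs_0/\pi}$ for large $s_0$. Moreover, for all $s$ and $n$,
\begin{equation}\label{dom}
\sigma(s,n|s_0)\le C\,(n+s^{3/2})^{-2}.
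\end{equation}

(iii) As $n\to\infty$ with the parity of $s_0$,
\begin{equation}\label{fpt}
\mathbb P(T=n)\sim\frac{2H(s_0)}{3\,\Gamma(1/3)}\left(\frac{12}{v}\right)^{1/3}n^{-4/3}.
\end{equation}

All three statements are proved, with no scaling assumption. The longer steps are in the supplementary material (SM) below.

{\it Crossing numbers.} We first recall the description of \cite{Toth}. Let $\ell_j$ be the number of jumps $j\to j+1$ before $T$, so that $\ell_0=0$. Then
\begin{equation}\label{TS}
T=s_0+2A,\qquad A=\sum_{j\ge1}\ell_j,
\end{equation}
and $S$ is the first $j\ge s_0$ with $\ell_j=0$.

Suppose that the walker is at $j$, and has left this site $i$ times to the left and $k$ times to the right. The odds of left against right are then $xQ^i:Q^k$, where $x=1/q$, $1$, $q$ for $j<s_0$, $j=s_0$, $j>s_0$ respectively. The exits from different sites are thus generated by independent urns.

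By Rubin's construction \cite{Davis}, each urn is a race between two independent pure birth processes, with rates $xQ^i$ and $Q^k$. Let $p_k(t)$ be the probability that the second has had exactly $k$ births at time $t$. The probability of $k$ right exits before the $(a+1)$th left exit is
\begin{align}
K_x(a,k)&=\int_0^\infty xQ^ap_a(xt)\,p_k(t)\,{\rm d}t\label{Kx}\\
&=\sum_{i=0}^a\frac{xQ^{i-k}}{\prod_{j=0,\,j\ne i}^{a}(1-Q^{i-j})\prod_{j=0}^k(1+xQ^{i-j})},\nonumber
\end{align}
where the second line follows by partial fractions.

Site $j$ is left $\ell_{j-1}+1$ times to the left if $1\le j\le s_0$, and $\ell_{j-1}$ times if $j>s_0$. Its last exit is to the left. Hence $(\ell_j)$ is a Markov chain, whose step from $\ell_{j-1}$ to $\ell_j$ has matrix $K\equiv K_{1/q}$ for $j<s_0$ and $K_1$ for $j=s_0$. For $j>s_0$ the matrix is
\[
M(m,m')=K_q(m-1,m'),\qquad M(0,0)=1 .
\]
Let $\Xi={\rm diag}(\xi^{2m})$, and let $\Xi_+$ be $\Xi$ with its $m=0$ entry set to zero. Then
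\begin{equation}\label{gf}
\sum_n\xi^n\sigma(s,n|s_0)=\xi^{s_0}\big[(K\Xi)^{s_0-1}K_1(\Xi_+M)^{s-s_0}\big](0,0).
\end{equation}

Three properties of these matrices are needed. First, exchanging the roles of the two birth processes gives a duality of Siegmund type \cite{Siegmund},
\begin{equation}\label{dual}
\sum_{m'>b}M(m,m')=\sum_{a<m}K(b,a).
\end{equation}
Second, for the three values of $x$,
\begin{equation}\label{tail}
K_x(a,k)\le CQ^{|k-a|}.
\end{equation}
Indeed, for $k>a$, a waiting time of rate $Q^{k-1}$ must be shorter than the time of the $(a+1)$th left exit, whose mean is $O(Q^{-a})$. The case $k<a$ is symmetric. Third, Lemmas 1 and 2 of \cite{Toth} (see also \cite{Nguyen}) give
\begin{equation}\label{bulk}
\sum_{k\in\mathbb Z}|K(a,k)-\gamma_{k-a}|\le Ce^{-ca}.
\end{equation}
By \eqref{dual} and \eqref{tail}, the bound \eqref{bulk} also holds for $M$.

Far from zero, $\ell_j$ therefore behaves as a random walk with steps of law $\gamma$. The amplitudes that we seek, however, are decided near zero, where this approximation fails.

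{\it Exact diagonalization.} The key fact is that $K$ commutes with a tridiagonal matrix. Define
\begin{equation}\label{J}
\begin{split}
J(a,a+1)&=(1-Q^{a+1})(1+qQ^a),\\
J(a,a-1)&=(1-Q^{a})(1+qQ^a),
\end{split}
\end{equation}
and choose $J(a,a)$ so that every row sums to $2$. We prove in SM~1 that
\begin{equation}\label{comm}
JK=KJ .
\end{equation}
The use of a commuting local operator is classical \cite{Slepian}. Its existence for the TSAW is what makes the model solvable.

The matrix $J$ is reversible, that is, $\omega_aJ(a,b)$ is symmetric, for the weights
\[
\omega_a=\frac1{1+q^{2a+1}} .
\]
Let $R_a(\varphi)$ solve $JR=2\cos\varphi\,R$ with $R_0=1$. This is the recurrence of the continuous dual $q$-Hahn polynomials of base $Q$ and parameters $(1,Q,-q)$ \cite[Sec.~14.3]{KLS}, so that
\[
R_a(\varphi)={}_3\phi_2(Q^{-a},e^{i\varphi},e^{-i\varphi};Q,-q;Q,Q).
\]
Their orthogonality relation, rewritten in SM~2, is
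\begin{equation}\label{orth}
\int R_aR_b\,\nu\,{\rm d}\varphi=\delta_{ab}/\omega_a .
\end{equation}

We also introduce
\[
\psi_m(\varphi)=\sum_{a<m}\omega_aR_a(\varphi),\qquad h_m=\psi_m(0)=\sum_{a<m}\omega_a .
\]
Multiplying the recurrence by $\omega_a$ and summing over $a<m$ gives
\begin{equation}\label{flux}
(1-Q^m)(R_{m-1}-R_m)=E\,\psi_m,\quad E=2-2\cos\varphi .
\end{equation}

The row vector $\omega R=(\omega_aR_a)$ is, up to a factor, the only left eigenvector of $J$ with eigenvalue $2\cos\varphi$. By \eqref{comm} it is then a left eigenvector of $K$. By \eqref{dual}, $\psi$ is a right eigenvector of $M$ with the same eigenvalue. This eigenvalue is identified in SM~2:
\begin{equation}\label{eig}
(\omega R)K=\lambda\,\omega R,\qquad M\psi=\lambda\,\psi .
\end{equation}

Let $u_r(m)$ be the probability that the chain $M$, started at $m$, is still positive after $r$ steps. For $m,m'\ge1$,
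\begin{align}
K^r(a,b)&=\omega_b\int\lambda^rR_aR_b\,\nu\,{\rm d}\varphi,\label{Kr}\\
M^r(m,m')&=\frac1{1-Q^{m'}}\int\lambda^r\psi_m\psi_{m'}E\,\nu\,{\rm d}\varphi,\label{Mr}\\
u_r(m)&=\int\lambda^r\psi_m\,\nu\,{\rm d}\varphi=\sum_{a<m}K^r(0,a).\label{ur}
\end{align}
For $r=0$ these identities follow from \eqref{orth} and \eqref{flux}, and \eqref{eig} extends them to all $r$. They are analogues, for chains with unbounded jumps, of the Karlin--McGregor formula \cite{KM}.

Since $S>s$ means $\ell_s>0$, averaging \eqref{ur} over the law $\alpha_m$ of $\ell_{s_0}$ proves \eqref{exact}, with
\begin{equation}\label{Psi}
\begin{split}
\Psi_{s_0}(\varphi)&=\sum_{m\ge1}\alpha_m\psi_m(\varphi),\\
\alpha_m&=\sum_{a\ge0}K_1(a,m)\,\omega_a\int\lambda^{s_0-1}R_a\,\nu\,{\rm d}\varphi .
\end{split}
\end{equation}
For $s_0=1$, the event $\ell_1>a$ means that the first $a+1$ exits from site $1$ are to the right. It has probability $\prod_{i=0}^aQ^i/(1+Q^i)$, which gives \eqref{H}.

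The formula is simplest for a walker that has just stepped from $0$ to $1$. The matrix $M$ then applies from the outset, with $m=1$. The probability of reaching $s$ before returning to $0$, which is the ruin probability of \cite{Nguyen}, is exactly
\begin{equation}\label{ruin}
\frac1{1+q}\int\lambda^{s-1}\nu\,{\rm d}\varphi
\ \underset{s\to\infty}{\sim}\ \frac1{1+q}\sqrt{\frac{2}{\pi vs}}\,,
\end{equation}
because $\nu(0)=2/\pi$.

{\it Scaling form.} By \eqref{TS}, the time variable is the area $A$ under the profile $\ell_j$. From the spectral formulas we derive three estimates for large $s$ (SM~3--5).

(a) One has $\mathbb P(S=s)\sim H(s_0)/\sqrt{2\pi vs^3}$. Given $S=s$, the variable $A/(\sqrt v\,s^{3/2})$ converges in law to $\mathcal A$.

(b) For $\tau\ge1$, $\ \mathbb P(A\ge\tau s^{3/2}\,|\,S=s)\le C\tau^{-3}$.

(c) For $|\eta|\le\pi$, $\ |\langle e^{i\eta A}\,|\,S=s\rangle|\le Ce^{-cs|\eta|^{2/3}}$.

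Write $N=\sqrt v\,s^{3/2}$ and $G(a)=\mathbb P(A=a|S=s)$. Fourier inversion gives
\[
NG(a)=\frac1{2\pi}\int_{-\pi N}^{\pi N}e^{-iya/N}\langle e^{iyA/N}|S=s\rangle\,{\rm d}y .
\]
By (a), the characteristic function converges to that of $\mathcal A$. By (c), it is bounded by $Ce^{-c|y|^{2/3}}$. Dominated convergence then gives $NG(a)-f(a/N)\to0$ uniformly in $a$. Setting $a=(n-s_0)/2$ and multiplying by $\mathbb P(S=s)$ proves \eqref{main}.

The same representation shows that $G\le C/N$ and
\[
|G(a+j)+G(a-j)-2G(a)|\le Cj^2/N^3 .
\]
Take $a=\tau N$ with $\tau\ge2$, and average over $|j|\le N/\tau$. With (b), this gives
\[
G(a)\le\frac\tau N\,\mathbb P\Big(A\ge\frac{\tau N}2\Big|S=s\Big)+\frac{C}{N\tau^2}\le\frac{C}{N\tau^2}.
\]
This proves \eqref{dom} for large $s$. For each of the finitely many remaining $s$, it follows from the exponential tails \eqref{tail}.

{\it Discussion.} Equation \eqref{main} establishes the ansatz \eqref{ansatz} with $d_w=3/2$ and $\theta=1/3$, and determines both of its unknown functions. It holds for each individual pair $(s,n)$. The repulsion strength enters the profile only through the scale $\sqrt v$, whereas the amplitude retains the whole boundary layer $\omega_a$.

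The answer to $Q_2$ is that, given $S=s$, the variable $T/(2\sqrt v\,s^{3/2})$ is asymptotically Airy distributed for every $s_0$. Since $\langle\mathcal A\rangle=\sqrt{\pi/8}$, estimate (b) also gives $\langle T|S=s\rangle\sim\sqrt{\pi v/2}\,s^{3/2}$.

Brownian areas already appear in the continuum theory of the TSAW \cite{Toth,DT}, from which the shape $f$ could be anticipated. That theory, however, does not give the amplitude at fixed $s_0$, nor pointwise probabilities. A local limit theorem for excursion areas is known for independent increments \cite{DKW}, a hypothesis that fails here near zero.

{\it Application -- Persistence.} The bound \eqref{dom} allows us to sum \eqref{main} over $s$. With $\chi=s\,(2\sqrt v/n)^{2/3}$, dominated convergence gives
\begin{equation}\label{sum}
\mathbb P(T=n)\sim\frac{H(s_0)}{\sqrt{2\pi}\,v}\Big(\frac{2\sqrt v}{n}\Big)^{4/3}\int_0^\infty\frac{f(\chi^{-3/2})}{\chi^3}\,{\rm d}\chi .
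\end{equation}
The integral equals $\frac23\langle\mathcal A^{1/3}\rangle$. We evaluate it with the Darling--Louchard formula \cite{Janson},
\[
\int_0^\infty\frac{1-e^{-yt}\langle e^{-t^{3/2}\mathcal A}\rangle}{\sqrt{2\pi t^3}}\,{\rm d}t
=-2^{1/3}\frac{{\rm Ai}'(2^{1/3}y)}{{\rm Ai}(2^{1/3}y)} .
\]
Its value and its derivative at $y=0$ give
\begin{equation}\label{mom}
\begin{split}
\langle\mathcal A^{1/3}\rangle&=\frac{\sqrt{2\pi}\,(3/4)^{1/3}}{\Gamma(1/3)},\\
\frac{\langle\mathcal A^{-1/3}\rangle}{\langle\mathcal A^{1/3}\rangle}&=2^{1/3}\,3^{4/3}\,\frac{\Gamma(2/3)^2}{\Gamma(1/3)^2}.
\end{split}
\end{equation}
Inserting the first line into \eqref{sum} proves \eqref{fpt}. Summing over $n$, we find
\[
\mathbb P(T>n)\sim\frac{H(s_0)}{\Gamma(1/3)}\left(\frac{12}{vn}\right)^{1/3}.
\]
This proves the exponent found in \cite{Bremont}, excludes logarithmic corrections, and fixes the prefactor. The power $n^{-4/3}$ is that of the Brownian first-passage area \cite{Kearney}.

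{\it Application -- Conditional Rosenstock problem.} Dividing \eqref{main} by \eqref{sum} answers $Q_1$. Given $T=n$, the rescaled territory $\chi$ has the limiting density
\[
\Phi(\chi)=\frac{3\,f(\chi^{-3/2})}{2\langle\mathcal A^{1/3}\rangle\,\chi^{3}} .
\]
The bound \eqref{dom} also justifies taking the first moment, so that \eqref{mom} gives
\begin{equation}\label{meanS}
\langle S\,|\,T=n\rangle\sim\frac{3^{4/3}\,\Gamma(2/3)^2}{(2v)^{1/3}\,\Gamma(1/3)^2}\;n^{2/3}.
\end{equation}

Now let each site be reactive, independently, with probability $\rho$, as in \cite{Rosenstock,KBVB}. A walker that exits at time $n$ has met a reactive site with probability $P_n=1-\langle(1-\rho)^S|T=n\rangle$. If $n\to\infty$ with $\rho\,(n/2\sqrt v)^{2/3}\to y$, then
\[
P_n\to\int_0^\infty(1-e^{-y\chi})\,\Phi(\chi)\,{\rm d}\chi .
\]
If $n\to\infty$ with $\rho n^{2/3}\to0$, then $P_n$ is equivalent to $\rho$ times \eqref{meanS}.

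{\it Conclusion.} A commuting tridiagonal matrix makes the local time chain of the TSAW exactly solvable. It yields the law of the territory at every size, the pointwise scaling form of the joint law, and the first-passage tail, all with explicit constants. At finite $s$, the time dependence is given by the matrix product \eqref{gf}, which we have not reduced to a closed form. The commutation relation relies on exponential bond weights, so site repulsion and slower repulsion laws are not covered.

\onecolumngrid
\section*{Supplementary material}

\subsection*{1. Proof of the commutation relation}

Set $p_{-1}=0$. The forward and backward equations of the birth process are
\[
p_k'=Q^{k-1}p_{k-1}-Q^kp_k,\qquad p_k'(t)+p_k(t)=p_{k-1}(Qt).
\]
The second holds because, after its first birth, the process is a copy of itself slowed down by a factor $Q$. Together they give
\[
p_k(Qt)=Q^kp_k(t)+(1-Q^{k+1})p_{k+1}(t).
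\]
Put $b_a(t)=q^{-1}Q^ap_a(t/q)$, so that $K(a,k)=\int_0^\infty b_ap_k\,{\rm d}t$. The three identities become
\begin{gather*}
b_a'=q^{-1}Q^a(b_{a-1}-b_a),\qquad (b_a+qb_a')(t)=Qb_{a-1}(Qt),\\
Qb_a(Qt)=Q^{a+1}b_a(t)+(1-Q^{a+1})b_{a+1}(t).
\end{gather*}
Consider the operators
\begin{align*}
(\mathcal Og)(t)&=(g+g')(t/Q)+(1-q\partial_t)[g(Qt)]+q(1-q)g'(t),\\
(\mathcal O^\dagger g)(t)&=Q^{-1}(g+qg')(t/Q)+(1-\partial_t)[Qg(Qt)]-q(1-q)g'(t).
\end{align*}
Rescaling $t$ and integrating by parts,
\[
\int_0^\infty b_a\,\mathcal Op_k\,{\rm d}t-\int_0^\infty p_k\,\mathcal O^\dagger b_a\,{\rm d}t
=-[Q-q+q(1-q)]\,b_a(0)p_k(0)=0 .
\]
On the other hand, the identities above give
\begin{align*}
\mathcal Op_k&=p_{k-1}+(1-q\partial_t)\big[Q^kp_k+(1-Q^{k+1})p_{k+1}\big]+q(1-q)p_k'\\
&=(1-Q^k)(1+qQ^{k-1})\,p_{k-1}+d_k\,p_k+(1-Q^{k+1})(1+qQ^{k+1})\,p_{k+1},\\
\mathcal O^\dagger b_a&=b_{a-1}+(1-\partial_t)\big[Q^{a+1}b_a+(1-Q^{a+1})b_{a+1}\big]-q(1-q)b_a'\\
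&=(1-Q^a)(1+qQ^a)\,b_{a-1}+d_a\,b_a+(1-Q^{a+1})(1+qQ^a)\,b_{a+1},
\end{align*}
where $d_a=(1-q)^2Q^a+q(1+Q)Q^{2a}=J(a,a)$. Thus $\mathcal Op_k=\sum_jp_jJ(j,k)$ and $\mathcal O^\dagger b_a=\sum_jJ(a,j)b_j$. The two integrals are $(KJ)(a,k)$ and $(JK)(a,k)$, which proves \eqref{comm}.

\subsection*{2. Eigenfunctions and eigenvalue}

{\it Orthogonality.} Write $z=e^{i\varphi}$. The continuous dual $q$-Hahn polynomials of base $Q$ and real parameters $x_1,x_2,x_3\in(-1,1)$ are orthogonal for the measure
\[
\left|\frac{(z^2;Q)_\infty}{(x_1z,x_2z,x_3z;Q)_\infty}\right|^2\frac{{\rm d}\varphi}{2\pi},
\]
whose mass is $1/(Q,x_1x_2,x_1x_3,x_2x_3;Q)_\infty$ \cite[Eq.~(14.3.2)]{KLS}. Take $x_2=Q$, $x_3=-q$, and let $x_1\uparrow1$; the density stays bounded in this limit. Since $(z^2;Q)_\infty=(z,-z,qz,-qz;Q)_\infty$, the $R_a$ are orthogonal for
\[
\nu(\varphi)=\frac{(Q,-q;Q)_\infty^2}{2\pi}\left|\frac{(-z,qz;Q)_\infty}{(Qz;Q)_\infty}\right|^2 ,
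\]
which has mass $1+q=1/\omega_0$. The symmetry of $\omega_aJ(a,b)$ then fixes all the norms in \eqref{orth}. The product formulas for the $\vartheta_i$ turn this expression into \eqref{nu}. We have $\nu\le C\cos^2(\varphi/2)$, and $\nu(0)=2/\pi$ because $\vartheta_1'(0)=\vartheta_2(0)\vartheta_3(0)\vartheta_4(0)$.

{\it Bounds.} Combining \eqref{flux} with $\psi_{m+1}-\psi_m=\omega_mR_m$ gives, for $m\ge1$ and bounded complex $\varphi$,
\[
\psi_{m+1}=2\cos\varphi\,\psi_m-\psi_{m-1}+\epsilon_m,\qquad
|\epsilon_m|\le CQ^m(|\psi_m|+|\psi_{m-1}|).
\]
With $\epsilon_0=\omega_0$ and $U_m=\sin(m\varphi)/\sin\varphi$, variation of constants gives
\begin{equation}\label{volt}
\psi_m=\sum_{j<m}U_{m-j}\,\epsilon_j .
\end{equation}
Since $|U_m|\le me^{m|{\rm Im}\varphi|}$ and $\sum_jjQ^j<\infty$, the discrete Gronwall inequality yields
\begin{equation}\label{growth}
|\psi_m|\le Cme^{m|{\rm Im}\varphi|}.
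\end{equation}
For real $\varphi$ it follows that $|\epsilon_j|\le C(j+1)Q^j$. Inserting this into \eqref{volt},
\begin{equation}\label{psib}
|\psi_m|\le C\min(m,1/\sin\varphi)\ \ \text{on }[0,\pi],\qquad
\psi_m=U_m\sum_j\epsilon_j(\varphi)+O(1)\ \ \text{on }[0,\pi/2].
\end{equation}
The second estimate uses $|U_m-U_{m-1}|\le\sqrt2$. The sum $\sum_j\epsilon_j(\varphi)$ is continuous, and equals $1$ at $\varphi=0$ because $h_m/m\to1$.

{\it Eigenvalue.} By \eqref{tail} and \eqref{growth}, the series $(\omega R)K$ converges absolutely for $|{\rm Im}\varphi|<2\beta$. By \eqref{comm} it equals $\Lambda(\varphi)\,\omega R$, with $\Lambda$ analytic in this strip. Then \eqref{dual} gives
\[
(M\psi)_m=\sum_b\omega_bR_b\sum_{m'>b}M(m,m')=\sum_{a<m}\sum_b\omega_bR_bK(b,a)=\Lambda\psi_m .
\]
Fix a small real $\varphi>0$. By \eqref{volt}, as $m\to\infty$,
\[
\psi_m=\frac{{\rm Im}\big[e^{im\varphi}\sum_j\epsilon_je^{-ij\varphi}\big]}{\sin\varphi}+o(1).
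\]
The sum is close to $1$, so $\psi_m$ is bounded and does not tend to zero. By \eqref{bulk} for $M$, we have $(M\psi)_m=\lambda\psi_m+o(1)$. Hence $\Lambda=\lambda$ for small real $\varphi$, and therefore in the whole strip. This proves \eqref{eig}.

\subsection*{3. Asymptotics of the transfer matrix}

The probability that the chain $M$, started at $m\ge1$, first reaches zero at step $r$ is
\[
D_r(m)=\int\lambda^{r-1}(1-\lambda)\,\psi_m\,\nu\,{\rm d}\varphi .
\]
We have $|\lambda|\le e^{-c(1-\cos\varphi)}$ and $\lambda=1-v\varphi^2/2+O(\varphi^4)$. Together with \eqref{psib} and the bound on $\nu$, this gives
\begin{equation}\label{heat}
u_r(m)\le\frac{Cm}{\sqrt r},\qquad
D_r(m)\le C\min\Big(\frac m{r^{3/2}},\frac1r\Big),\qquad
M^r(m,m')\le\frac{C\min(m,m')}{r}.
\end{equation}

Now let $s\to\infty$ with $r/s\to t>0$, and substitute $\varphi=k/\sqrt{vs}$. If $m/\sqrt{vs}\to y>0$, then \eqref{psib} gives $\psi_m/\sqrt{vs}\to\sin(ky)/k$. If $m$ is fixed, then $\psi_m\to h_m$. Put $g_t(y)=e^{-y^2/2t}/\sqrt{2\pi t}$, and let $m'/\sqrt{vs}\to y'>0$. In the first case, dominated convergence gives
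\begin{equation}\label{lim1}
u_r(m)\to{\rm erf}\frac y{\sqrt{2t}},\qquad
\sqrt{vs}\,M^r(m,m')\to g_t(y-y')-g_t(y+y'),\qquad
sD_r(m)\to\frac yt\,g_t(y).
\end{equation}
In the second case it gives
\begin{equation}\label{lim2}
vs\,M^r(m,m')\to2h_m\frac{y'}t\,g_t(y'),\qquad
s^{3/2}D_r(m)\to\frac{h_m}{\sqrt{2\pi vt^3}} .
\end{equation}
By \eqref{tail}, $\ell_1+\dots+\ell_{s_0}$ has an exponential tail. In view of \eqref{heat}, we may therefore sum \eqref{lim2} against $\alpha_m$. Since $\sum_m\alpha_mh_m=H(s_0)$, this proves the first part of (a).

\subsection*{4. The conditioned profile, and the amplitude at large $s_0$}

{\it Maximum.} Let $\kappa=s^{-1/2}$ and $\varphi=i\kappa$, so that $E\le-\kappa^2$. Since $\omega_a\ge1/2$, induction in \eqref{flux} shows that $R_m$ and $\psi_m$ are increasing, and that
\begin{equation}\label{lower}
\psi_m(i\kappa)\ge m/2,\qquad R_m(i\kappa)\ge\kappa^2m^2/4,\qquad
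\psi_m(i\kappa)\ge c\kappa^2m^3\quad(m\ge2).
\end{equation}
For the chain $M$, the eigenfunction $\psi(i\kappa)$ divided by $\lambda(i\kappa)^j$ at step $j$ is a nonnegative martingale, and $1\le\lambda(i\kappa)^s\le C$. By Doob's inequality and \eqref{growth}, the chain started at $m$ reaches height $L\sqrt s$ within $s$ steps with probability at most $Cme^{\kappa m}/(L^3\sqrt s)$, for $L\ge1$.

The probability of $S=s$ is a sum, over paths $m_0,\dots,m_r\ge1$ with $r=s-s_0-1$, of the weights
\[
\alpha_{m_0}\,M(m_0,m_1)\cdots M(m_{r-1},m_r)\,M(m_r,0).
\]
Both end factors decay exponentially. Consider the paths that reach $L\sqrt s$ in their first half. This half contributes at most $C/(L^3\sqrt s)$, and the other half at most $C/s$ by \eqref{heat}.

By \eqref{Mr}, the matrix $M(m,m')/(1-Q^m)$ is symmetric. Reversing a path therefore changes the product of its inner factors by a bounded ratio, and the same argument applies to the second half. Dividing by $\mathbb P(S=s)$, we obtain
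\begin{equation}\label{max}
\mathbb P\Big(\max_{j\ge s_0}\ell_j\ge L\sqrt s\ \Big|\ S=s\Big)\le CL^{-3}.
\end{equation}
For the initial part $A_0=\sum_{j<s_0}\ell_j$, the bound \eqref{heat} gives
\[
\mathbb P(A_0>y\,|\,S=s)\le C\langle\ell_{s_0};A_0>y\rangle\le Ce^{-cy}.
\]
Since $A\le A_0+s\max_{j\ge s_0}\ell_j$, estimate (b) follows.

{\it Convergence of the area.} Let $X_s(t)=\ell_{\lceil ts\rceil}/\sqrt{vs}$, conditioned on $S=s$, and fix $0<t_1<\dots<t_p<1$. By the Markov property, \eqref{lim1} and \eqref{lim2}, the rescaled joint probabilities of $X_s(t_1),\dots,X_s(t_p)$ converge pointwise to
\[
2\sqrt{2\pi}\;\frac{y_1}{t_1}g_{t_1}(y_1)
\prod_{i=2}^p\big[g_{t_i-t_{i-1}}(y_i-y_{i-1})-g_{t_i-t_{i-1}}(y_i+y_{i-1})\big]\,
\frac{y_p}{1-t_p}g_{1-t_p}(y_p).
\]
This is the joint density of the standard Brownian excursion ${\sf e}$. By Scheff\'e's lemma, the finite-dimensional laws converge.

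Each moment of the bounded variable $\int_0^1\min(X_s,L)\,{\rm d}t$ is an integral of bounded multi-point averages. These moments therefore converge, and the variable converges in law to $\int_0^1\min({\sf e},L)\,{\rm d}t$. The bounds on the maximum and on $A_0$ allow us to let $L\to\infty$. This completes the proof of (a).

{\it Large $s_0$.} Let $Z_r$ be the chain $K$ started at zero. By \eqref{ur} and \eqref{lim1}, $Z_r/\sqrt{vr}$ converges in law to the modulus of a standard Gaussian variable. By \eqref{Kr}, the matrix $\omega_aK(a,b)$ is symmetric, so \eqref{eig} implies $KR=\lambda R$. Taking $\varphi=i/\sqrt r$ and using \eqref{lower} gives $\langle Z_r^2\rangle\le Cr$. Hence $\langle Z_r\rangle\sim\sqrt{2vr/\pi}$. Finally, $h_m=m+O(1)$ and \eqref{tail} give $H(s_0)=\langle Z_{s_0-1}\rangle+O(1)$, which is the stated asymptotics.

\subsection*{5. Decay of the characteristic function}

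Let $W=\Xi_+M$ with $\xi^2=e^{i\eta}$ and $0<|\eta|\le\pi$. Let $\|\cdot\|$ denote the largest absolute row sum, so that $\|W\|\le1$. We show that
\begin{equation}\label{contr}
\|W^b\|\le1-c\qquad\text{for } b=\lceil B|\eta|^{-2/3}\rceil,
\end{equation}
where $B$ is a sufficiently large constant. High rows are small because of dephasing, and low rows because of absorption.

{\it Free walk.} Let $Y$ be the random walk with steps of law $\gamma$, started at zero, and set
\[
z_y=\langle e^{i\eta(Y_0+\dots+Y_{b-1})};\,Y_b=y\rangle .
\]
The Fourier transform of $z_y$ is $\prod_{j=0}^{b-1}\lambda(\varphi+j\eta)$. Put $\Delta=|\sum_{j=0}^{b-1}e^{ij\eta}|$. For some phase $\varphi_0$,
\[
\sum_{j=0}^{b-1}[1-\cos(\varphi+j\eta)]=b-\Delta\cos(\varphi-\varphi_0)
\ge\frac{b-\Delta}2+\frac b4\,[1-\cos(\varphi-\varphi_0)].
\]
Parseval's identity then gives $\sum_y|z_y|^2\le Cb^{-1/2}e^{-c(b-\Delta)}$.

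For $b\ge2$ we have $b-\Delta\ge c\min(b,b^3\eta^2)$. If $b|\eta|\le\pi$, this follows from $b^2-\Delta^2=\sum_{i,j}[1-\cos((i-j)\eta)]$. Otherwise it follows from $\Delta\le1/\sin(\pi/2b)\le b/\sqrt2$. Thus $b-\Delta\to\infty$ as $B\to\infty$, uniformly in $\eta$.

Apply Chebyshev's inequality to the terms with $|y|>\sqrt{8vb}$, and the Cauchy--Schwarz inequality to the others. For large $B$ this gives
\[
\sum_y|z_y|\le\frac18+Ce^{-c(b-\Delta)}\le\frac14 .
\]

{\it High rows.} Suppose that $m\ge L\sqrt b$. By \eqref{bulk} for $M$ and Kolmogorov's inequality, the chain started at $m$ can be coupled with $m+Y$ so that the two agree and stay above $m/2$ for $b$ steps. The coupling fails with probability at most $4vb/m^2+Cbe^{-cm}$. We fix $L$, independently of $b$, so that this is at most $1/8$. Row $m$ of $W^b$ then has absolute sum at most $1/4+2/8=1/2$.

{\it Low rows.} Suppose that $m<L\sqrt b$. The absolute row sum is at most $u_{b-1}(m)$, which increases with $m$ by \eqref{ur}. By \eqref{lim1}, $u_{b-1}(\lceil L\sqrt b\rceil)$ tends to ${\rm erf}(L/\sqrt{2v})<1$ as $b\to\infty$. This proves \eqref{contr} for large $B$.

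Iterating \eqref{contr} gives $\|W^r\|\le Ce^{-cr|\eta|^{2/3}}$ for all $r$. In \eqref{gf}, split the $s-s_0$ factors $W$ into three groups of nearly equal length. By \eqref{heat}, the row vector formed by the initial factors and the first group has absolute sum at most $Cs^{-1/2}$. The entries in column $0$ of the last group are at most $C/s$ in modulus. Therefore
\[
|\langle e^{i\eta A};S=s\rangle|\le Cs^{-3/2}e^{-cs|\eta|^{2/3}} .
\]
Dividing by $\mathbb P(S=s)$ proves (c).

\end{document}
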